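\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sa}{\mathsf a}
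\newcommand{\sbb}{\mathsf b}
\newcommand{\CP}{\mathbb{C}P_q^\ell}

\begin{document}

\title[Metric entropy of quantum projective spaces]{Metric entropy of quantum projective spaces and quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; 58B32, 46L30, 41A46}
\keywords{Quantum metric spaces, Quantum flag manifolds, Spectral triples, Metric entropy.}

\begin{abstract}
Mikkelsen and Kaad proved that the state space of quantum projective space is compact in the Connes metric. We prove a sharp quantitative form of their theorem. We compute the leading asymptotics of the metric entropy, including the constant, and find the optimal precision of finite dimensional approximations up to factors which stay bounded in the classical limit. It follows that the bi-Lipschitz class of the state space determines both the dimension and the deformation parameter. The entropy formula is established for every quantum flag manifold and for every $L^p$-norm of the gradient for which the entropy is finite.
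\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A spectral triple measures distances between states through a formula of Connes, \cite{Con}, and Rieffel's theory of compact quantum metric spaces singles out the cases where this distance induces the weak-$*$ topology, \cite{Rie}. Among $q$-deformed spaces, this property was established for the standard Podle\'s sphere by Aguilar and Kaad, \cite{AgKa}. Mikkelsen and Kaad extended it to the quantum projective spaces $\CP$, equipped with the spectral triples of D'Andrea and D\k{a}browski, see \cite[Theorem 5.11]{MiKa} and \cite{DaDa}. Quantum $SU(2)$ and the quantum spheres are treated in \cite{KaKy:SU2,Kaa:QCB}. Very recently, Kaad and Kyed have shown that quantum projective spaces are limits of their fuzzy approximations and depend continuously on $q\in(0,1]$ in quantum Gromov-Hausdorff distance, \cite{KaKy:CP}, building on \cite{AKK}.

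The theorem of Mikkelsen and Kaad can be read in two ways. It says that the state space can be covered by a finite number $\C N(\ep)$ of sets of diameter at most $\ep$, for every $\ep>0$. It also says that the diameter is finite and that the best precision $a_k$ of an approximation of rank $k$ tends to zero, see Subsection \ref{ss:cqms}. Since the work of Kolmogorov and Tikhomirov, \cite{KoTi}, the growth of such quantities has been the standard measure of the size of a compact space, and Kerr has based a dimension theory for quantum metric spaces on similar quantities, \cite{Ker}. We determine the behaviour of both. With $[n]_q=(q^{-n}-q^n)/(q^{-1}-q)$, our main result reads:
\medskip

\emph{For $q\in(0,1)$, the Connes metric on the state space of $C(\CP)$ satisfies
\[
\log\C N(\ep)\sim\frac{1}{(2\ell+1)(\ell!)^2}\cdot\frac{|\log\ep|^{2\ell+1}}{|\log q|^{2\ell}}\qquad\text{as }\ep\to0 .
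\]
Moreover, for every $q_0\in(0,1)$ there is a constant $C$, independent of $q\in[q_0,1)$, such that
\[
\frac{1}{C\,[n+1]_q}\leq a_k\leq\frac{C}{[n+1]_q}\qquad\text{whenever }\binom{n+\ell}{\ell}^2\leq k<\binom{n+1+\ell}{\ell}^2 .
\]}

The $C^*$-algebra $C(\CP)$ is the same for all $q\in(0,1)$, \cite{HoSz}. Our formula shows that the corresponding metric spaces are nevertheless pairwise inequivalent, even under non-affine bi-Lipschitz maps.

The entropy formula is a special case of a result for arbitrary quantum flag manifolds, where the horizontal gradient may be measured in a noncommutative $L^p$-norm instead of the operator norm. For classical Lie groups such seminorms were considered by Arhancet, \cite{Arh}. The entropy is finite precisely when $p$ exceeds the homogeneous dimension, and Theorem \ref{t:flag} gives its asymptotics throughout this range. For quantum projective space, the constant above gets multiplied by $\prod_{j=1}^{2\ell}(1-j/p)^{-1}$.
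\medskip

Let us outline the proof. We use the quantum Berezin transforms which appear in \cite{INT,AKK,MiKa}. The reduction to a commutative subalgebra in \cite{MiKa} is particular to projective spaces, and we replace it by a spectral gap for the raising operators, uniform over all dominant weights. Related gaps for twisted Dolbeault-Dirac operators on irreducible flag manifolds are found in \cite{DOS}, and related asymptotics of highest weight vectors are studied in \cite{BGN}. As in H\"ormander's method for the $\overline\pa$-equation, the gap lets us write the difference of two consecutive Berezin states as a small divergence. This gives a Jackson inequality. A matching Bernstein inequality comes from an estimate for polynomials on a geometric progression.

The passage from such a pair of inequalities to entropy estimates is classical, \cite{KoTi,Lor}. To reach the exact constant for all $p$, we count the matrix entries of each Berezin transform which are visible at a given precision. This count is governed by the Weyl character formula.

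We obtain only the leading term of the entropy. Uniformity in $q$ is proved only for the approximation numbers of projective spaces, where we combine estimates from \cite{MiKa} with the classical Jackson kernel.

\section{Preliminaries}
We fix $q\in(0,1)$. Inner products are linear in the second variable. The letter $C$ denotes positive constants which may change from line to line and may depend on $q$, on the flag manifold and on the exponent $p$. A constant is called \emph{uniform} if, for every $q_0\in(0,1)$, it can be chosen independently of $q\in[q_0,1)$.

\subsection{Compact quantum metric spaces}\label{ss:cqms}
Let $\C A$ be a dense unital $*$-invariant subspace of a unital $C^*$-algebra $A$. A \emph{slip-norm} is a seminorm $L$ on $\C A$ with $L(1)=0$ and $L(x^*)=L(x)$. It defines an extended metric on the state space $S(A)$ by
\[
\mk_L(\phi,\psi):=\sup\{|\phi(x)-\psi(x)| \mid x=x^*\in\C A,\ L(x)\leq1\}.
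\]
The pair $(\C A,L)$ is a \emph{compact quantum metric space} if $\mk_L$ metrizes the weak-$*$ topology. By \cite[Theorem 1.8]{Rie}, this holds if $\{x=x^*\mid h(x)=0,\ L(x)\leq1\}$ is totally bounded for some state $h$.

Following \cite{Kaa:Ex}, an \emph{$\ep$-approximation of rank at most $k$} consists of unital linear maps $\iota,\Psi$ from $A$ to a unital $C^*$-algebra, with $\iota$ isometric and $\Psi$ positive of rank at most $k$, such that $\|\iota(x)-\Psi(x)\|\leq\ep L(x)$ for all $x\in\C A$.

\begin{dfn}
The \emph{approximation number} $a_k(L)$ is the infimum of all $\ep$ for which there is an $\ep$-approximation of rank at most $k$. For an extended metric space $Y$, the \emph{covering number} $\C N(Y,\ep)$ is the least number of sets of diameter at most $\ep$ which cover $Y$.
\end{dfn}

\subsection{The $q$-deformed compact Lie groups}
The facts in this subsection can be found in \cite{KlSc,NeTu}. Let $G$ be a simply connected compact simple Lie group with simple roots $\al_i$, $i\in I$, and let $\rho$ be half the sum of the positive roots. Short roots satisfy $(\al,\al)=2$. Put $q_i:=q^{(\rho,\al_i)}$ and $\mu_i:=(\mu,\al_i)/(\rho,\al_i)$ for a weight $\mu$, so that $q_i^{\mu_i}=q^{(\mu,\al_i)}$.

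The Hopf $*$-algebra $\C U_q(\mathfrak g)$ has generators $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, with $\Delta(E_i)=E_i\ot K_i+K_i^{-1}\ot E_i$. By a \emph{module} we mean a finite dimensional unitary weight module. On vectors of weight $\la$, the element $K_i$ acts by $q_i^{\la_i/2}$ and $[E_i,F_j]$ acts by $\de_{ij}[\la_i]_{q_i}$. The eigenvalues of $F_iE_i$ on these vectors have the form
\begin{equation}\label{eq:FE}
[k]_{q_i}[\la_i+k+1]_{q_i},\quad\text{where $k\in\B N_0$ and $\la+k\al_i$ is a weight of the module.}
\end{equation}
For dominant $\nu$, let $V_\nu$ be the irreducible module with unit highest weight vector $v_\nu$. Its quantum dimension satisfies $1\leq q^{2(\rho,\nu)}\dim_qV_\nu\leq C$.

The coordinate algebra $\C O(G_q)$ is spanned by the matrix coefficients $u_{v,w}:\eta\mapsto\inn{v,\eta w}$. They satisfy $u_{v,w}u_{v',w'}=u_{v\ot v',w\ot w'}$ and $\|u_{v,w}\|\leq\|v\|\|w\|$. If $v$ and $w$ have weights $\la$ and $\la'$, then $u_{v,w}$ is said to have \emph{biweight} $(\la,\la')$. On the $C^*$-completion $C(G_q)$, the counit $\epsilon$ is bounded and the Haar state $h$ is faithful. Put $\inn{x,y}_h:=h(x^*y)$. The formula $\pa_\eta(u_{v,w}):=u_{v,\eta w}$ turns $\C O(G_q)$, with this inner product, into an orthogonal sum of modules.

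Choose an orthonormal basis $e_a$ of each $V_\nu$, with weights $\la_a$, and put $u_{ab}:=u_{e_a,e_b}$. These elements form a basis of $\C O(G_q)$ which is orthogonal for both $h(x^*y)$ and $h(yx^*)$, and
\begin{equation}\label{eq:schur}
h(u_{ab}^*u_{ab})=\frac{q^{-2(\rho,\la_a)}}{\dim_qV_\nu},\qquad h(u_{ab}u_{ab}^*)=\frac{q^{2(\rho,\la_b)}}{\dim_qV_\nu}.
\end{equation}
The modular automorphism $\theta$, which satisfies $h(xy)=h(y\theta(x))$, and the unitary antipode $R$ are given by
\begin{equation}\label{eq:modular}
\theta(u_{ab})=q^{2(\rho,\la_a+\la_b)}u_{ab},\qquad R(u_{ab})=q^{(\rho,\la_b-\la_a)}u_{ba}^*.
\end{equation}
The map $R$ is an involutive $*$-antiautomorphism of $C(G_q)$ which preserves $h$ and flips the coproduct.

Each $i\in I$ yields a restriction $*$-homomorphism $\res_i:C(G_q)\to C(SU_{q_i}(2))$. The target is generated by $\sa:=u_{++}$ and $\sbb:=u_{+-}^*=-q_i^{-1}u_{-+}$, where $e_+=E_ie_-$ and $e_-$ span the two-dimensional module. They satisfy $\sa\sa^*=1-\sbb\sbb^*$, $\sbb\sbb^*=\sbb^*\sbb$, $\sbb\sa=q_i\sa\sbb$ and $\sbb^*\sa=q_i\sa\sbb^*$, and they act on $\ell^2(\B N_0)$ by
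\begin{equation}\label{eq:rep}
\sa\,e_k=(1-q_i^{2k+2})^{1/2}e_{k+1},\qquad \sbb\,e_k=-q_i^ke_k .
\end{equation}
We let $\Pi_i$ denote the composition of $\res_i$ with this representation.

\subsection{Noncommutative $L^p$-spaces}
Let $L^\infty(G_q)$ be the von Neumann algebra of $G_q$ and let $\varrho$ be the density of $h$ in its Haagerup $L^1$-space. For $1\leq p<\infty$, let $L^p(G_q)$ be the completion of $L^\infty(G_q)$ in the norm $\|x\|_p:=\|\varrho^{1/2p}x\varrho^{1/2p}\|_{L^p}$. These norms are $*$-invariant and increase with $p$ towards $\|\cdot\|_\infty:=\|\cdot\|$. The spaces $L^p(G_q)\subseteq L^1(G_q)$ form a complex interpolation scale, \cite{Kos}. The symmetric bilinear form
\[
\pair{x,y}:=\operatorname{tr}(x\varrho^{1/2}y\varrho^{1/2})
\]
satisfies H\"older's inequality and identifies $L^1(G_q)$ with the predual of $L^\infty(G_q)$. For $y\in\C O(G_q)$ it equals $h(x\theta^{1/2}(y))$. In particular, the Peter-Weyl projections extend continuously to $L^1(G_q)$ and separate its points.

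For a bounded functional $\phi$ on $C(G_q)$ we put $\phi*x:=(1\ot\phi)\Delta(x)$. We need a form of Young's inequality, compare \cite{LWW,WuYa}.

\begin{lemma}\label{l:young}
Convolution by $\phi$ extends to $L^1(G_q)$, and $\|\phi*x\|_p\leq\|\phi\|\|x\|_p$ for all $p\in[1,\infty]$. For $x,y\in\C O(G_q)$ we moreover have
\begin{equation}\label{eq:flip}
\pair{\cdot,y}*x=R\big(\pair{\cdot,x}*y\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:schur} and \eqref{eq:modular} we have $\pair{u_{ab},R(u_{dc})}=\de_{ac}\de_{bd}/\dim_qV_\nu$ for coefficients of the same $V_\nu$, and zero for different ones. For $x=u_{ab}$ and $y=R(u_{dc})$, both sides of \eqref{eq:flip} therefore equal $\de_{bd}u_{ac}/\dim_qV_\nu$. Likewise, both sides of
\[
\pair{\phi*x,y}=\pair{x,(\phi R)*y}
\]
equal $\de_{ac}\phi(u_{db})/\dim_qV_\nu$. This identity and Kaplansky's density theorem give the estimate for $p=1$. The identity also shows that, on $L^\infty(G_q)$, convolution by $\phi$ is the adjoint of convolution by $\phi R$ on $L^1(G_q)$. This gives the case $p=\infty$, and the rest follows by interpolation.
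\end{proof}

\subsection{Quantum flag manifolds}\label{ss:flag}
Fix a proper subset $J\subsetneq I$. Let $\C O(X_q)$ consist of the elements of $\C O(G_q)$ which are fixed by all $\pa_{K_i}$ and annihilated by $\pa_{E_j}$ and $\pa_{F_j}$ for $j\in J$. Its closure $C(X_q)$ is the \emph{quantum flag manifold}.

For a positive root $\al$, let $|\al|$ be the sum of its coefficients at the simple roots outside $J$. Let $\Phi$ be the set of positive roots with $|\al|>0$ and put
\[
m:=\sharp\Phi,\qquad Q:=2\sum_{\al\in\Phi}|\al|,\qquad c_X:=\prod_{\al\in\Phi}\frac{|\al|}{(\rho,\al)} .
\]
Thus $m$ is the complex dimension of the classical flag manifold and $Q$ is its homogeneous dimension. For $p\in(Q,\infty]$ we define
\begin{equation}\label{eq:kappa}
\kappa_p:=\frac{c_X^2}{2m+1}\int_{[0,1]^{2m}}\Big(1-\frac1p\sum_{\al\in\Phi}|\al|(t_\al+t'_\al)\Big)^{-2m-1}dt\,dt' .
\end{equation}

Let $x\in\C O(X_q)$ and $i\notin J$. Then $\pa_{E_i}(x)$ has weight $\al_i$ and is annihilated by $\pa_{F_j}$ for $j\in J$. Unless it vanishes, it therefore generates, under the generators indexed by $J$, a copy of one fixed irreducible module $W_i$. Hence only finitely many words $E_{j_1}\cdots E_{j_k}E_i$, with $k\geq0$, $j_1,\ldots,j_k\in J$ and $i\notin J$, act non-trivially on $\C O(X_q)$. Let $\C T$ be the set of these words. They are the components of the horizontal gradient.

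\begin{dfn}
Let $p\in[1,\infty]$. The space $\C W_p$ consists of all $x\in C(X_q)$ such that, for $y\in\{x,x^*\}$ and $\eta\in\C T$, applying $\pa_\eta$ to the Peter-Weyl components of $y$ yields the components of an element $\pa_\eta(y)\in L^p(G_q)$. We equip it with the slip-norm
\[
L_p(x):=\max_{\eta\in\C T}\max\{\|\pa_\eta(x)\|_p,\|\pa_\eta(x^*)\|_p\}
\]
and let $\C S_p$ denote the state space of $C(X_q)$ with the extended metric $\mk_{L_p}$.
\end{dfn}

\section{A spectral gap for the raising operators}
This section shows that a vector of dominant weight which is almost annihilated by the raising operators is close to a highest weight vector. The point is that the constant does not depend on the weight. We rely on two known results.

First, fix a reduced expression $s_{i_1}\cdots s_{i_l}$ of the longest Weyl group element and let $\Pi$ be the tensor product of the representations $\Pi_{i_1},\ldots,\Pi_{i_l}$. Reshetikhin and Yakimov express $h$ as an average over the maximal torus of the functional $\operatorname{Tr}(\varrho_0\Pi(\cdot))$, where $\varrho_0$ is diagonal in the standard basis with strictly positive entries, see \cite[Proposition 4.3 and Theorem 5.2]{ReYa} (their parameter is $q^{-1}$). The averaging does not affect $x^*x$ when $x$ has a biweight. Hence every standard basis vector $e\in\ell^2(\B N_0)^{\ot l}$ admits a constant $C_e$ with
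\begin{equation}\label{eq:RY}
\|\Pi(x)e\|\leq C_e\|x\|_h\quad\text{for all $x\in\C O(G_q)$ having a biweight.}
\end{equation}

Second, we use the quantum Casimir operator, \cite[Section 6.1]{Lus}. For each non-empty sum $\gamma$ of simple roots there is a linear combination $\Omega_\gamma$ of products $F_{j_1}\cdots F_{j_k}E_{j_1'}\cdots E_{j_k'}$, with $\sum_s\al_{j_s}=\sum_s\al_{j'_s}=\gamma$, such that for all $\nu$ and all $w\in V_\nu$ of any weight $\mu$,
\begin{equation}\label{eq:casimir}
w+\sum_\gamma q^{(\mu,\gamma)}\Omega_\gamma w=q^{(\nu-\mu,\nu+\mu+2\rho)}w .
\end{equation}

\begin{theorem}\label{t:gap}
There is a constant $C$ with the following property. Let $V$ be a module, let $P$ be the orthogonal projection onto $\bigcap_i\ker E_i$, and let $w\in V$ have dominant weight $\mu$. Then
\[
\|w-Pw\|^2\leq C\sum_{i\in I}q_i^{\mu_i}\|E_iw\|^2 .
\]
\end{theorem}
\begin{proof}
We may assume that $V=V_\nu$ with $\nu\neq\mu$ and that $\|w\|=1$. We must bound $\sigma:=\max_iq_i^{\mu_i/2}\|E_iw\|$ from below. Let $H\subseteq V_\nu$ be the weight space of $\mu$. By \eqref{eq:FE}, the non-zero eigenvalues of $F_iE_i$ on $H$ are at least $q_i^{-\mu_i}$. The distance from $w$ to $H\cap\ker E_i$ is thus at most $\sigma$.

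Fix $n$ such that $q^{2n}/(1-q^2)\leq1/(4l)$ and define contractions $\Theta_i$ on $H$ by
\[
\inn{v,\Theta_iv'}:=\inn{e_{n+\mu_i},\Pi_i(u_{v,v'})e_n}.
\]
If $E_iv'=0$, then $\res_i(u_{v,v'})=\inn{v,v'}\sa^{\mu_i}$. So $\Theta_i$ acts on $H\cap\ker E_i$ by the scalar $\prod_{k=1}^{\mu_i}(1-q_i^{2(n+k)})^{1/2}\geq1-1/(4l)$. Hence $\|w-\Theta_iw\|\leq2\sigma+1/(4l)$, and by telescoping, $\Theta:=\Theta_{i_1}\cdots\Theta_{i_l}$ satisfies
\[
\|w-\Theta w\|\leq2l\sigma+1/4 .
\]

An element of biweight $(\la,\mu)$ is annihilated by $\Pi_i$ unless $\la-\mu\in\B Z\al_i$, and then it shifts the basis by $(\la_i+\mu_i)/2$. Its matrix entry from $e_n$ to $e_{n+\mu_i}$ thus vanishes unless $\la=\mu$. Expanding the iterated coproduct, we get for unit vectors $v\in H$ that $\inn{v,\Theta w}=\inn{e',\Pi(u_{v,w})e}$, where $e=e_n^{\ot l}$ and $e'=\bigotimes_se_{n+\mu_{i_s}}$. By \eqref{eq:RY} and \eqref{eq:schur},
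\[
\|\Theta w\|\leq C_e\,q^{(\rho,\nu-\mu)} .
\]
If the right hand side is at most $1/4$, then $\sigma\geq1/(4l)$ and we are done.

Since $C_e$ does not depend on $\mu$ or $\nu$, only finitely many differences $\nu-\mu$ remain. For these, \eqref{eq:FE} shows that $q_i^{\mu_i/2}E_i$ and $q_i^{\mu_i/2}F_i$ have norm at most $C$ as operators between the weight spaces lying between $\mu$ and $\nu$. In each product occurring in $\Omega_\gamma$, the factor $q^{(\mu,\gamma)}$ supplies exactly one factor $q_i^{\mu_i/2}$ for each letter $E_i$ or $F_i$. Only $\gamma\leq\nu-\mu$ contribute, so the sum in \eqref{eq:casimir} has norm at most $C\sigma$. As $(\nu-\mu,\nu+\mu+2\rho)\geq2$, we conclude that $1-q^2\leq C\sigma$.
\end{proof}

\section{Finite dimensional approximations}
We now prove matching Jackson and Bernstein inequalities. For $n\in\B N_0$, define the dominant weight $\mu(n)$ by $\mu(n)_i:=\lfloor n/(\rho,\al_i)\rfloor$ for $i\notin J$ and $\mu(n)_j:=0$ for $j\in J$. Then
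\begin{equation}\label{eq:mun}
(\mu(n),\al)=n|\al|+O(1)\quad\text{and}\quad4(\rho,\mu(n))=nQ+O(1).
\end{equation}

\subsection{Berezin transforms}
For dominant $\mu$, put $z_\mu:=u_{v_\mu,v_\mu}$ and $k_\mu:=z_\mu z_\mu^*$. We have $z_\mu z_\nu=z_{\mu+\nu}$ and $\theta(k_\mu)=k_\mu$. By \eqref{eq:schur}, both $\|z_\mu\|_h$ and $q^{-4(\rho,\mu)}h(k_\mu)$ lie in $[1/C,1]$. Define the state and the subspace
\[
h_\mu(x):=\frac{h(z_\mu^*xz_\mu)}{h(z_\mu^*z_\mu)}=\frac{\pair{x,k_\mu}}{h(k_\mu)},\qquad
\C F_\mu:=\operatorname{span}\{u_{v,v_\mu}u_{w,v_\mu}^*\mid v,w\in V_\mu\}.
\]
For $\mu=\mu(n)$ we write $k_n$, $h_n$ and $\C F_n$. The \emph{Berezin transform} is the positive unital map $\be_n(x):=h_n*x$. It preserves $h$, and $\be_0(x)=h(x)1$.

\begin{lemma}\label{l:dim}
The $\C F_n$ form an increasing sequence of unital $*$-invariant subspaces of $\C O(X_q)$, and
\[
N_n:=\dim\C F_n=(\dim V_{\mu(n)})^2=c_X^2n^{2m}+O(n^{2m-1}).
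\]
\end{lemma}
\begin{proof}
The space $\C F_\mu$ consists of the coefficients $u_{\xi,v_\mu\ot v_-}$, $\xi\in V_\mu\ot\overline{V_\mu}$, where $v_-$ is a lowest weight vector of the conjugate module. For $\mu=\mu(n)$, the vector $v_\mu\ot v_-$ has weight zero and is annihilated by $E_j,F_j$ for $j\in J$. It is always cyclic, as one sees by applying first the $E_i$ and then the $F_i$. So $\xi\mapsto u_{\xi,v_\mu\ot v_-}$ is injective, and the asymptotics follow from Weyl's dimension formula. Taking $\xi$ invariant shows that $1\in\C F_\nu$ for every $\nu$. Finally, $u_{v,v_\mu}\C F_\nu u_{w,v_\mu}^*\subseteq\C F_{\mu+\nu}$, whence $\C F_\mu\subseteq\C F_{\mu+\nu}$.
\end{proof}

Let $\mu=\mu(n)$ and let $A_n$ index the basis $e_a$ of $V_\mu$. For $a,b\in A_n$ define
\[
f_a:=q^{(\rho,\la_a-\mu)}u_{e_a,v_\mu},\qquad w_{ab}:=f_af_b^*,\qquad\sigma_a:=h(w_{aa})=\frac{q^{2(\rho,\la_a)}}{\dim_qV_\mu},
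\]
together with
\[
t_{ab}(x):=(\sigma_a\sigma_b)^{-1/2}\pair{x,w_{ba}},\qquad\om_{ab}:=(\sigma_a\sigma_b)^{1/2p}.
\]
The matrix $(t_{ab}(x))$ is Hermitian when $x$ is selfadjoint.

\begin{lemma}\label{l:entries}
For $x\in C(G_q)$ we have $\be_n(x)=\sum_{a,b\in A_n}t_{ab}(x)w_{ab}\in\C F_n$. Moreover,
\[
\|w_{ab}\|\leq1,\quad\|w_{ab}\|_p\leq\om_{ab},\quad|t_{ab}(x)|\leq\|x\|,\quad\om_{ab}|t_{ab}(x)|\leq\|x\|_p,
\]
and $\|\be_n(x)\|\leq Cq^{-nQ/p}\|x\|_p$.
\end{lemma}
\begin{proof}
By \eqref{eq:modular} we have $f_a^*=R(u_{v_\mu,e_a})$, so $\|f_a\|\leq1$. The expansion is \eqref{eq:flip} with $y=k_\mu$. The Cauchy-Schwarz inequality gives $\|w_{ab}\|_1\leq(\sigma_a\sigma_b)^{1/2}$, so $\|w_{ab}\|_s\leq(\sigma_a\sigma_b)^{1/2s}$ for all $s\in[1,\infty]$ by interpolation. The bounds on $t_{ab}$ now follow from H\"older's inequality. Finally, \eqref{eq:flip} gives $\|\be_n(x)\|\leq\|x\|_1/h(k_n)$, and we interpolate with $\|\be_n(x)\|\leq\|x\|$.
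\end{proof}

\subsection{The Jackson inequality}

\begin{lemma}\label{l:conv}
For every $x\in C(X_q)$, the sequence $\be_n(x)$ converges to $x$ in norm.
\end{lemma}
\begin{proof}
It suffices to show that $h_n(u_{v,w})\to\inn{v,w}$ when $w$ has weight zero and $E_jw=0$ for $j\in J$. Put $\mu=\mu(n)$. Since $u_{v,w}z_\mu=u_{v\ot v_\mu,w\ot v_\mu}$, the orthogonality relations give $h_n(u_{v,w})=\inn{v\ot v_\mu,P(w\ot v_\mu)}$. We have $E_i(w\ot v_\mu)=q_i^{\mu_i/2}E_iw\ot v_\mu$, so Theorem \ref{t:gap} yields $\|(1-P)(w\ot v_\mu)\|=O(q^n)$.
\end{proof}

\begin{prop}\label{p:jackson}
For $p\in[1,\infty]$ and $x\in\C W_p$ we have $\|x-\be_n(x)\|_p\leq Cq^nL_p(x)$, with $C$ independent of $p$.
\end{prop}
\begin{proof}
Put $\mu=\mu(n)$ and $\nu=\mu(n+1)-\mu$, so that $\nu$ ranges over a finite set. The modular property gives $h_{n+1}(y)-h_n(y)=\inn{\zeta,yz_\mu}_h$ for $y\in\C O(G_q)$, where
\[
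\zeta:=q^{-4(\rho,\nu)}\|z_{\mu+\nu}\|_h^{-2}\,z_\mu k_\nu-\|z_\mu\|_h^{-2}\,z_\mu .
\]
This element has biweight $(\mu,\mu)$ and $\|\zeta\|_h\leq C$. Taking $y=1$ shows that $\zeta\perp z_\mu$.

In biweight $(\mu,\mu)$, the joint kernel of the $\pa_{E_i}$ is $\B Cz_\mu$. By Theorem \ref{t:gap}, the operator $\Gamma:=\sum_iq_i^{\mu_i}\pa_{F_iE_i}$ is at least $1/C$ on the orthogonal complement of $z_\mu$ in this biweight. It preserves Peter-Weyl components, so we may put $\zeta_i:=q_i^{\mu_i/2}\pa_{E_i}\Gamma^{-1}\zeta\in\C O(G_q)$. Then
\[
\zeta=\sum_iq_i^{\mu_i/2}\pa_{F_i}(\zeta_i)\quad\text{and}\quad\sum_i\|\zeta_i\|_h^2=\inn{\zeta,\Gamma^{-1}\zeta}_h\leq C .
\]
The functionals $\phi_i(y):=\inn{\zeta_i,yz_\mu}_h$ have norm at most $C$ on $C(G_q)$. As $\pa_{E_i}(yz_\mu)=q_i^{\mu_i/2}\pa_{E_i}(y)z_\mu$, we get $h_{n+1}-h_n=\sum_iq_i^{\mu_i}\phi_i\pa_{E_i}$. Therefore
\[
\be_{n+1}(x)-\be_n(x)=\sum_{i\notin J}q_i^{\mu_i}\,\phi_i*\pa_{E_i}(x)
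\]
for $x\in\C O(X_q)$. Both sides involve only finitely many Peter-Weyl components, so the identity holds on $\C W_p$. By Lemma \ref{l:young}, the right hand side has $L^p$-norm at most $Cq^nL_p(x)$. Summing over $n$ and using Lemma \ref{l:conv} ends the proof.
\end{proof}

\subsection{The Bernstein inequality}
For fixed $q$, the next lemma is immediate from Lagrange interpolation. The second half of the proof serves to make the constant uniform.

\begin{lemma}\label{l:poly}
Let $f$ be a polynomial of degree less than $n$ with $q^k(1-q^{2k+2})^{1/2}|f(q^{2k})|\leq1$ for all $k\in\B N_0$. Then $|f(0)|\leq C[n]_q$ with a uniform constant.
\end{lemma}
\begin{proof}
Let $q\geq q_0$. Put $\tau:=\min\{n,(1-q)^{-1}\}$ and $\tilde q:=q^d$, where $d:=\lceil(\tau(1-q))^{-1}\rceil$. Then $\tilde q\leq e^{-1/\tau}$, so $(1-\tilde q)^{-1}\leq2\tau$. Let $s_0$ be the largest power of $q$ not exceeding $1/2$ and put $s_k:=s_0\tilde q^k$. Since $dn\leq n+(1-q)^{-1}$, we have $s_n\geq q^n/C$. Also $\tau q^{-n}\leq C[n]_q$. It thus suffices to show that
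\[
g(z):=s_nz\,f(s_n^2z^2)\quad\text{satisfies}\quad|g'(0)|\leq C\tau .
\]
The hypothesis gives $|g(\pm q^k)|\leq2$ for all $k\in\B N_0$ and $|f(s_k^2)|\leq2/s_k$. Lagrange interpolation of $f$ at $s_0^2,\ldots,s_{n-1}^2$ gives, for $|z|\leq1$,
\[
|g(z)|\leq2\sum_{k<n}\tilde q^{\,n-k}\prod_{j\geq1}(1-\tilde q^{2j})^{-3}\leq4\tau e^{\pi^2\tau}\leq e^{12\tau}.
\]
Here we used that $-\sum_j\log(1-t^j)\leq\pi^2/(6(1-t))$ for $0<t<1$.

Put $c:=q_0/24$. If $c\tau<1$, Cauchy's estimate finishes the proof. Otherwise put $r:=\lceil c\tau\rceil\leq2c\tau$ and $\de:=\frac12e^{-12/c}$, and consider
\[
g_\pm(z):=g(z)(1\mp iz/\de)^{-r},\qquad B:=\max\big\{2,\max_{[-1,1]}|g_+|\big\}.
\]
We have $|g_+|=|g_-|$ on the real line, and $|g_\pm(z)|\leq1$ when $1/2\leq|z|\leq1$ and $\pm\operatorname{Im}z\geq0$. The maximum principle on the two half discs yields
\[
|g(s+it)|\leq B\,\de^{-r}\big|\de+|t|+is\big|^r\quad\text{for }s^2+t^2\leq1 .
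\]
For real $|s|\leq1/2$, it follows that $|g_+|\leq B(\frac{2r+1}{2r-1})^r\leq3B$ on the disc of radius $|\de+is|/(2r)$ around $s$. Hence $|g_+'(s)|\leq6Br/|\de+is|$.

If $B>2$, then $B=|g_+(s)|$ for some real $s$ with $0<|s|<1/2$. One of the points $\pm q^k$ lies between $qs$ and $s$, and so
\[
B\leq2+6Br(1-q)/q\leq2+B/2 .
\]
Thus $B\leq4$ in any case, and $|g'(0)|=|g_+'(0)|\leq24r/\de\leq C\tau$.
\end{proof}

\begin{prop}\label{p:bernstein}
For $p\in[1,\infty]$ and $x\in\C F_n$ we have $L_p(x)\leq C[n]_q\|x\|_p$, with a uniform constant independent of $p$.
\end{prop}
\begin{proof}
Let $i\notin J$ and $d:=\mu(n)_i$. The second leg of $(1\ot\res_i)\Delta(x)$ lies in the span $\C E$ of the monomials $\sbb^j\sa^{d-j}(\sbb^k\sa^{d-k})^*$, $0\leq j,k\leq d$. We estimate the functional $y\mapsto y(E_i)$ on $\C E$. It vanishes on the monomials with $k\neq j+1$. The projection onto the span of the remaining ones is given by averaging over a circle action, and is therefore contractive. This span consists of elements $y=\sa\sbb^*f(\sbb\sbb^*)$ with $\deg f<d$. For these, $y(E_i)=q_i^{-1/2}f(0)$, whereas \eqref{eq:rep} gives $\|y\|\geq q_i^k(1-q_i^{2k+2})^{1/2}|f(q_i^{2k})|$ for all $k$.

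By Lemma \ref{l:poly}, our functional has norm at most $C[d]_{q_i}\leq C[n]_q$. Let $\phi$ be a Hahn-Banach extension. Then $\pa_{E_i}(x)=(\phi\res_i)*x$, and Lemma \ref{l:young} gives $\|\pa_{E_i}(x)\|_p\leq C[n]_q\|x\|_p$.

Now let $j\in J$ and $y=\pa_\eta(x)$ for a word $\eta\in\C T$ ending in $E_i$. The second leg of $(1\ot\res_j)\Delta(y)$ involves only modules of dimension at most $\dim W_i$. On the span of their coefficients, evaluation at $E_j$ has uniformly bounded norm by \eqref{eq:schur}. As before, $\|\pa_{E_j}(y)\|_p\leq C\|y\|_p$. The result follows by induction on the length of the word, since $\C F_n$ is $*$-invariant.
\end{proof}

The two inequalities provide an $n_0\in\B N$ with $\|y-\be_{n+n_0}(y)\|_p\leq\frac12\|y\|_p$ on $\C F_n$. Hence
\begin{equation}\label{eq:below}
\|y\|_p\leq2\|\be_{n+n_0}(y)\|_p\quad\text{for all }n\in\B N_0,\ y\in\C F_n\text{ and }p\in[1,\infty].
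\end{equation}

\subsection{Estimates in the $C^*$-norm}
We can now locate the exponents for which the entropy is finite.

\begin{prop}\label{p:morrey}
If $p>Q$, then $\|x-\be_n(x)\|\leq Cq^{n(1-Q/p)}L_p(x)$ for all $x\in\C W_p$. If $p\leq Q$, then $\mk_{L_p}(\epsilon,h)=\infty$.
\end{prop}
\begin{proof}
By \eqref{eq:below} for the $C^*$-norm and Lemma \ref{l:entries}, we have $\|y\|\leq Cq^{-nQ/p}\|y\|_p$ on $\C F_{n+1}$. Apply this to $y=\be_{n+1}(x)-\be_n(x)$, use Proposition \ref{p:jackson} and sum over $n$. This proves the first claim.

For the second we may take $p=Q$, which is a positive even integer. The selfadjoint element $x:=k_1+\cdots+k_n$ satisfies $\epsilon(x)-h(x)\geq n-C$. Fix $\eta\in\C T$ and put $y_j:=\pa_\eta(k_j)$ and $y:=\pa_\eta(x)$. Since $\|k_j\|_1=h(k_j)$, Proposition \ref{p:bernstein} gives $\|y_j\|\leq Cq^{-j}$ and $\|y_j\|_1\leq Cq^{j(Q-1)}$.

The $y_j$ are eigenvectors of $\theta$ with a common eigenvalue $\la$, so $\|y\|_Q^Q=\la^{1/2}h((y^*y)^{Q/2})$. Expand the product. In the term with indices $j_1,\ldots,j_Q$, use the modular property to move a factor with the largest index $j$ to the end. Estimating this factor in $L^1$ and the others in the $C^*$-norm bounds the term by $C\prod_sq^{j-j_s}$. Summation gives $\|y\|_Q^Q\leq Cn$. Thus $L_Q(x)\leq Cn^{1/Q}=o(n)$.
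\end{proof}

\section{Covering numbers}
In this section $p\in(Q,\infty]$ is fixed. We first compute the entropy of
\[
\C K:=\{x=x^*\in\C W_p\mid h(x)=0,\ L_p(x)\leq1\}
\]
in the $C^*$-norm, and then pass to the state space by duality.

\subsection{Counting matrix entries}
A perturbation of $L^p$-norm $q^n$ changes the entry $t_{ab}$ by at most $q^n/\om_{ab}$. The entries which matter at precision $q^T$ are therefore indexed by the symmetric set
\[
\La_n(T):=\{(a,b)\in A_n\times A_n\mid q^n/\om_{ab}\geq q^T\}.
\]
From now on $T$ is large and $r:=\lceil\sqrt T\rceil$.

\begin{lemma}\label{l:count}
The sets $\La_n(T\pm r)$ are empty for $n>CT$, and for either sign
\[
r\sum_{k\geq1}\sharp\La_{kr}(T\pm r)\sim\kappa_pT^{2m+1}\quad\text{as }T\to\infty .
\]
\end{lemma}
\begin{proof}
Put $\mu=\mu(n)$ and $s_a:=(\rho,\mu+\la_a)\in[0,nQ/2]$. Then $\om_{ab}=q^{(s_a+s_b)/p+O(1)}$, which proves the first claim. The Weyl character formula gives
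\[
\sum_{a\in A_n}z^{s_a}=\prod_{\al>0}\frac{1-z^{(\mu+\rho,\al)}}{1-z^{(\rho,\al)}} .
\]
Put $z=e^{i\xi/n}$ and divide by $\sharp A_n$. By \eqref{eq:mun}, the result converges to $\prod_{\al\in\Phi}\int_0^1e^{i\xi|\al|t}dt$. So for uniformly chosen $(a,b)$, the variable $(s_a+s_b)/n$ converges in distribution to $\Xi:=\sum_\al|\al|(t_\al+t_\al')$, where the $t_\al,t'_\al$ are independent and uniform on $[0,1]$.

Fix $\de>0$. For large $T$ and $n\geq\de T$, the ratio $\sharp\La_n(T\pm r)/(c_X^2n^{2m})$ therefore lies between
\[
\B P\big(n(1-\Xi/p)\leq(1-\de)T\big)-\de\quad\text{and}\quad\B P\big(n(1-\Xi/p)\leq(1+\de)T\big)+\de .
\]
The terms with $kr<\de T$ contribute $O((\de T)^{2m+1})$. After division by $T^{2m+1}$, the others are squeezed between Riemann sums of mesh $r/T\to0$ on $[\de,C]$. Letting $\de\to0$, we obtain the limit
\[
c_X^2\int_0^\infty v^{2m}\,\B P\big(v(1-\Xi/p)\leq1\big)\,dv=\kappa_p . \qedhere
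\]
\end{proof}

\subsection{The unit ball of the slip-norm}

\begin{prop}\label{p:ball}
It holds that $\log\C N(\C K,\ep)\sim\kappa_p|\log\ep|^{2m+1}|\log q|^{-2m}$ as $\ep\to0$.
\end{prop}
\begin{proof}
A \emph{level} is a multiple $n$ of $r$ with $n\leq CT$, where $C$ is large enough for Lemma \ref{l:count} and for the last level to satisfy $n(1-Q/p)\geq T$. There are $O(\sqrt T)$ levels. Let $B$ be a sufficiently large constant multiple of $T^{2m}$, so that in particular $B\geq2N_n$ at every level.

\emph{Upper bound.} At level $n$, put $\de_{ab}:=\max\{q^n/\om_{ab},q^T\}$ and consider the seminorm $|z|_n:=\max_{a,b\in A_n}|t_{ab}(z)|/\de_{ab}$. Suppose that $z\in\C K-\C K$ and $|z|_n\leq1$. Write $z=z'+z''$ with
\[
z':=z-\be_n(z)+\sum_{(a,b)\in\La_n(T)}t_{ab}(z)w_{ab},\qquad z'':=\sum_{(a,b)\notin\La_n(T)}t_{ab}(z)w_{ab}.
\]
By Lemma \ref{l:entries} and Proposition \ref{p:jackson}, $\|z'\|_p\leq Bq^n$ and $\|z''\|\leq Bq^T$. For $a,b\in A_{n+r}$ we thus have
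\[
|t_{ab}(z)|\leq B(q^n/\om_{ab}+q^T).
\]
This is at most $2Bq^{-r}\de_{ab}$, and at most $2B\de_{ab}$ if $(a,b)\notin\La_{n+r}(T+r)$.

Divide the range of each of the $N_{n+r}$ real coordinates of the Hermitian matrix $(t_{ab})$ into intervals of length $\de_{ab}/2$. This splits any subset of $\C K$ of $|\cdot|_n$-diameter at most one into at most
\[
(5B)^{N_{n+r}}q^{-r\,\sharp\La_{n+r}(T+r)}
\]
subsets of $|\cdot|_{n+r}$-diameter at most one. We start at level zero, where $|\cdot|_0$ vanishes on $\C K$, and repeat the splitting. At the last level $\de_{ab}\leq Cq^T$, so Lemma \ref{l:entries} and Proposition \ref{p:morrey} show that the final sets have diameter at most $CBq^T$ in the $C^*$-norm. The factors $(5B)^{N_{n+r}}$ contribute $O(T^{2m+1/2}\log T)$ to the logarithm of their number. By Lemma \ref{l:count},
\[
\log\C N(\C K,CBq^T)\leq(1+o(1))\kappa_p|\log q|\,T^{2m+1}.
\]

\emph{Lower bound.} Assume that $r\geq n_0$ and $q^r\leq1/2$. For each level $n>0$, let $Y_n$ be the real vector space of selfadjoint $y\in\C F_{n-n_0}$ with $h(y)=0$ and $t_{ab}(y)=0$ for all $(a,b)\in A_n^2\setminus\La_n(T-r)$. Lemma \ref{l:dim} gives
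\[
\dim Y_n\geq\sharp\La_n(T-r)-CT^{2m-1}.
\]
Put $\|y\|_{(n)}:=\max_{a,b\in A_n}\om_{ab}|t_{ab}(y)|$. By \eqref{eq:below} and Lemma \ref{l:entries}, $\|y\|_p\leq B\|y\|_{(n)}$ on $Y_n$, so this is a norm. Comparing volumes, its ball of radius $q^n$ contains a $5Bq^{n+r}$-separated set with at least $(q^{-r}/5B)^{\dim Y_n}$ elements.

Form all sums $x=\sum_ny_n$ with one term from each of these sets. By Proposition \ref{p:bernstein}, they satisfy $L_p(x)\leq CTB$. Take two such sums $x,x'$ and let $n$ be the first level at which their terms differ. Some $(a,b)\in\La_n(T-r)$ satisfies $\om_{ab}|t_{ab}(y_n-y'_n)|\geq5Bq^{n+r}$. The later terms of $x-x'$ have total $L^p$-norm at most $4Bq^{n+r}$. Lemma \ref{l:entries} now gives
\[
\|x-x'\|\geq|t_{ab}(x-x')|\geq Bq^{n+r}/\om_{ab}\geq q^T .
\]
After rescaling the sums into $\C K$ and using Lemma \ref{l:count}, we find
\[
\log\C N\big(\C K,q^T/(CTB)\big)\geq(r|\log q|-\log5B)\sum_n\dim Y_n\geq(1-o(1))\kappa_p|\log q|\,T^{2m+1}.
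\]
In both bounds the precision is $q^{T+O(\log T)}$, and the proposition follows.
\end{proof}

\subsection{The state space}
For subsets $K,U$ of $\B R^d$, let $N(K,U)$ be the least number of translates of $U$ covering $K$. For symmetric convex bodies, the theorem of K\"onig and Milman says that $|\log N(K,U)-\log N(U^\circ,K^\circ)|$ is at most a universal multiple of $d$, \cite{KoMi}. We also use Minkowski's theorem that a convex body $\Sigma\subseteq\B R^d$ with centroid at the origin satisfies $-\Sigma\subseteq d\Sigma$.

\begin{prop}\label{p:dual}
It holds that $\log\C N(\C S_p,\ep)\sim\log\C N(\C K,\ep)$ as $\ep\to0$.
\end{prop}
\begin{proof}
By Proposition \ref{p:morrey}, we can choose $n$ of order $|\log\ep|$ such that $\|x-\be_n(x)\|\leq\ep$ on $\C K$. Let $Z$ be the selfadjoint part of $\C F_n\cap\ker h$, with unit ball $U$ and dimension $d=O(|\log\ep|^{2m})$. The symmetric convex body $K:=\overline{\be_n(\C K)}+\ep U$ is within Hausdorff distance $2\ep$ of $\C K$. Let $\Sigma\subseteq U^\circ$ be the set of restrictions of states to $Z$. If $Z^*$ is normed by the unit ball $K^\circ$, then the restriction map $\C S_p\to\Sigma$ changes distances by at most $4\ep$.

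Let $f\in U^\circ$. The functional $x\mapsto f(x-h(x)1)$ extends to a Hermitian functional on $C(X_q)$ of norm at most two which vanishes at $1$. Its positive and negative parts have the same mass, at most one. Adding a multiple of $h$ to both shows that $f\in\Sigma-\Sigma$. By Minkowski's theorem, $\Sigma$ contains a translate of $(d+1)^{-1}U^\circ$, so $U^\circ$ is covered by $(2d+3)^d$ translates of $\Sigma$. Hence, for every $\de>0$,
\[
\log N(\Sigma,\de K^\circ)=\log N(U^\circ,\de K^\circ)+O(d\log d)=\log N(K,\de U)+O(d\log d).
\]
Taking $\de=5\ep$ gives $\log\C N(\C S_p,14\ep)\leq\log\C N(\C K,\ep)+O(d\log d)$, and the same inequality with $\C S_p$ and $\C K$ interchanged. Since $d\log d=o(|\log\ep|^{2m+1})$, Proposition \ref{p:ball} gives the result.
\end{proof}

\section{The Connes metric on quantum projective spaces}
It remains to connect the preceding sections to the Dirac operator and to control the dependence on $q$. In the next two subsections, $G=SU(\ell+1)$ and $J=\{1,\ldots,\ell-1\}$. Then $\C T=\{E_j\cdots E_\ell\mid1\leq j\leq\ell\}$ and
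\[
m=\ell,\qquad Q=2\ell,\qquad c_X=1/\ell!,\qquad N_n=\binom{n+\ell}{\ell}^2 .
\]

\subsection{Comparison of slip-norms}
Fix a twist $M\in\B Z$. Let $D_q$ be the closure of $\overline\pa+\overline\pa^\dagger$ on the twisted antiholomorphic forms $\Omega_M$, as in \cite{DaDa} and \cite[Section 3]{MiKa}. We write $L_{D_q}(x)=\|[D_q,x]\|$ for the slip-norm on the maximal Lipschitz algebra $\Lip_{D_q}(\CP)$.

These papers use the action $d_\eta=(\inn{S^{-1}(\eta),\cdot}\ot1)\Delta$ on the other leg, and $\C O(\CP)$ is the corresponding algebra of invariants. By \eqref{eq:modular},
\[
Rd_{E_i}=q^{-1}\pa_{E_i}R,\qquad Rd_{F_i}=q\pa_{F_i}R,\qquad Rd_{K_i}=\pa_{K_i}R .
\]
So $R$ maps $C(\CP)$ onto $C(X_q)$ and identifies the two state spaces.

For unit vectors $\xi,\xi'\in\C O(G_q)$, put $\varphi_{\xi,\xi'}(y):=h(\xi^*y\xi')$. By \cite[Lemma 3.8]{MiKa}, convolution by this functional preserves the Lipschitz algebra, and
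\begin{equation}\label{eq:slice}
L_{D_q}(\varphi_{\xi,\xi'}*x)\leq L_{D_q}(x).
\end{equation}

\begin{prop}\label{p:compare}
On $\C O(\CP)$, the slip-norms $L_{D_q}$ and $L_\infty\circ R$ are equivalent with uniform constants. The Connes metric is bi-Lipschitz equivalent to $\mk_{L_\infty}$.
\end{prop}
\begin{proof}
Let $x\in\C O(\CP)$ and put $\nabla_j(x):=d_{E_j\cdots E_\ell}(x^*)^*$. By \cite[Lemma 3.6 and Subsection 5.1]{MiKa},
\[
[\overline\pa,x]=-\sum_j\nabla_j(x)\ot\ep_j^q\quad\text{and}\quad[\overline\pa^\dagger,x]=\sum_j\nabla_j(x^*)^*\ot(\ep_j^q)^* .
\]
The exterior multiplication operators $\ep^q_j$ have norm at most $q^{-\ell}$ and send $1$ to orthonormal vectors. Hence $L_{D_q}(x)\leq CL_\infty(Rx)$.

Conversely, $y:=\sum_j\nabla_j(x)^*\nabla_j(x)$ acts on the forms $\Omega_M^0$ of degree zero as $-[\overline\pa^\dagger,x^*][\overline\pa,x]$. It therefore preserves $\Omega^0_M$ and has operator norm at most $L_{D_q}(x)^2$ there. The sphere relations provide finitely many $\xi_k\in\Omega_M^0$ with $\sum_k\xi_k\xi_k^*=1$, see the discussion after \cite[Definition 3.3]{MiKa}. This shows that $y=\sum_k(y\xi_k)\xi_k^*$ belongs to $\C O(\CP)$, and also that $C(\CP)$ acts faithfully on the completion of $\Omega_M^0$. So $\|\nabla_j(x)\|^2\leq\|y\|\leq L_{D_q}(x)^2$. Applying this to $x$ and $x^*$ proves the first claim.

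The counit is a pure state on the faithfully represented algebra $C(G_q)$, and hence a weak-$*$ limit of states $\varphi=\varphi_{\xi,\xi}$. Each of these vanishes on all but finitely many Peter-Weyl components. By \eqref{eq:slice}, every $x\in\Lip_{D_q}(\CP)$ is thus a norm limit of elements $\varphi*x\in\C O(\CP)$ with no larger slip-norm. The normal contractions $(\varphi\ot1)\Delta$ commute with every $\pa_\eta$ and play the same role for $\C W_\infty$. Both metrics can therefore be computed on the coordinate algebras.
\end{proof}

\subsection{Uniform approximations}
We recall some facts from \cite{MiKa}. The element $y:=1-k_1$ belongs to $C(\CP)$, its spectrum is the quantized interval $I_q=\{q^{2k}\mid k\in\B N_0\}\cup\{0\}$, and the sphere relations give $k_s=\prod_{i=0}^{s-1}(1-q^{-2i}y)$. There is a conditional expectation $\B E:C(\CP)\to C(I_q)$ which preserves $h$ and $\epsilon$ and does not increase $L_{D_q}$, see \cite[Lemmas 4.2 and 4.4]{MiKa}. For $f\in C(I_q)$ with $L_{D_q}(f)\leq1$ and $0\neq t\in I_q$, \cite[Propositions 5.7 and 5.8]{MiKa} give
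\[
|f(t)-f(q^2t)|\leq\frac{(1-q^2)t}{\sqrt{t(1-q^2t)}}\leq\int_{q^2t}^t\frac{ds}{\sqrt{s(1-s)}} .
\]
Hence $|f(t)-f(0)|\leq\pi\sqrt t$. Finally, $h$ restricts to the probability measure $\nu$ on $I_q$ with $\nu(\{q^{2k}\})=(1-q^{2\ell})q^{2k\ell}$, see \cite{MiKa:Haar}.

\begin{prop}\label{p:uniform}
We have $a_{N_n}(L_{D_q})\leq C/[n+1]_q$ for all $n\in\B N_0$, with a uniform constant.
\end{prop}
\begin{proof}
Put $\tau:=\min\{n,(1-q)^{-1}\}$, $j:=1+\lfloor\tau/(\ell+1)\rfloor$ and $s:=n-(\ell+1)(j-1)$. The Jackson kernel is the polynomial $\chi$ of degree $(\ell+1)(j-1)$ defined by
\[
\chi(\sin^2\vartheta):=\Big(\frac{\sin j\vartheta}{j\sin\vartheta}\Big)^{2\ell+2}.
\]
Put $g:=k_s\,\chi(q^{-2s}y)$. The function $k_s$ vanishes on $I_q$ outside $q^{2s}I_q$, and is positive and non-increasing on $q^{2s}I_q$. So $g\geq0$. Since $\theta(g)=g$, the functional $\phi:=h(\,\cdot\,g)/h(g)$ is a state, and $\phi\B E=\phi$.

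Let $\Psi:=(\phi\ot1)\Delta:C(\CP)\to C(G_q)$. As $g$ is a linear combination of $k_0,\ldots,k_n$ and $h_iR=h_i$, the map $\Psi$ is a linear combination of the maps $R\be_iR$ with $i\leq n$. Its rank is thus at most $N_n$.

We estimate it as in \cite[Proposition 4.7]{MiKa}. If $L_{D_q}(x)\leq1$, then $f:=\B E(\varphi_{\xi,\xi'}*x)$ satisfies $L_{D_q}(f)\leq1$ and $\varphi_{\xi,\xi'}(x-\Psi(x))=f(0)-\phi(f)$. Hence $\|x-\Psi(x)\|\leq\pi\phi(\sqrt y)$. The scaling property of $\nu$ and Chebyshev's inequality for oppositely monotone functions give
\[
\phi(\sqrt y)\leq q^s\int\sqrt t\,\chi(t)\,d\nu(t)\Big/\int\chi(t)\,d\nu(t).
\]
On $[0,1]$ we have $q^{2\ell}t^\ell\leq\nu([0,t])\leq t^\ell$ and $\chi(t)\leq\min\{1,(j^2t)^{-\ell-1}\}$, whereas $\chi(t)\geq(2/\pi)^{2\ell+2}$ for $t\leq j^{-2}$. The second integral is therefore at least $j^{-2\ell}/C$, and a dyadic decomposition bounds the first by $Cj^{-2\ell-1}$. Since $s\geq n-\tau$ and $[n+1]_q\leq q^{-n}(\tau+1)$, we conclude that
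\[
\phi(\sqrt y)\leq Cq^s/j\leq Cq^n/(\tau+1)\leq C/[n+1]_q . \qedhere
\]
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{t:flag}
Let $q\in(0,1)$ and let $C(X_q)$ be any quantum flag manifold.
\begin{enumerate}
\item For $Q<p\leq\infty$, the pair $(\C W_p,L_p)$ is a compact quantum metric space and
\[
\log\C N(\C S_p,\ep)\sim\kappa_p\,\frac{|\log\ep|^{2m+1}}{|\log q|^{2m}}\quad\text{as }\ep\to0,
\]
with $\kappa_p$ as in \eqref{eq:kappa}. For $1\leq p\leq Q$, all covering numbers of $\C S_p$ are infinite.
\item We have $q^n/C\leq a_k(L_\infty)\leq Cq^n$ whenever $N_n\leq k<N_{n+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $p>Q$, combine Propositions \ref{p:ball} and \ref{p:dual} with Rieffel's criterion. For $p\leq Q$, distinct convex combinations of $\epsilon$ and $h$ are at infinite distance by Proposition \ref{p:morrey}.

The upper bound in (2) is attained by $\be_n$, by Lemma \ref{l:entries} and Proposition \ref{p:jackson}. If $(\iota,\Psi)$ is an $\ep$-approximation of rank less than $N_{n+1}$, then $\Psi$ annihilates a non-zero $x\in\C F_{n+1}$. Proposition \ref{p:bernstein} gives $\|x\|\leq\ep L_\infty(x)\leq C\ep[n+1]_q\|x\|$, which is the lower bound.
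\end{proof}

For irreducible flag manifolds, $|\al|=1$ on $\Phi$. The integral in \eqref{eq:kappa} is then a multiple of the $2m$-th forward difference of $t\mapsto(p-t)^{-1}$ at zero, and we get
\[
\kappa_p=\frac{c_X^2}{2m+1}\prod_{j=1}^{2m}\Big(1-\frac jp\Big)^{-1}.
\]

\begin{theorem}\label{t:main}
Let $q\in(0,1)$, $\ell\in\B N$ and $M\in\B Z$. The Connes metric of the spectral triple $(\Lip_{D_q}(\CP),L^2(\Omega_M,h),D_q)$ satisfies
\[
\log\C N\big(S(C(\CP)),\ep\big)\sim\frac{1}{(2\ell+1)(\ell!)^2}\cdot\frac{|\log\ep|^{2\ell+1}}{|\log q|^{2\ell}}\quad\text{as }\ep\to0 .
\]
Moreover, there is a uniform constant $C$ such that
\[
C^{-1}\leq[n+1]_q\cdot a_k(L_{D_q})\leq C\quad\text{whenever }\binom{n+\ell}{\ell}^2\leq k<\binom{n+1+\ell}{\ell}^2 .
\]
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{t:flag} and Proposition \ref{p:compare}, since the asymptotics are unchanged when $\ep$ is multiplied by a constant. The upper bound for $a_k$ is Proposition \ref{p:uniform}. The lower bound is obtained as in Theorem \ref{t:flag}, using the subspace $R(\C F_{n+1})$ and the uniform constants in Propositions \ref{p:bernstein} and \ref{p:compare}.
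\end{proof}

The exponent in the entropy formula determines $\ell$, and the coefficient then determines $q$. The twist does not affect the bi-Lipschitz class, by Proposition \ref{p:compare}. We arrive at the following classification.

\begin{cor}
Let $q,q'\in(0,1)$. The state spaces of $C(\CP)$ and $C(\B CP_{q'}^{\ell'})$, with the Connes metrics coming from any two twists, are bi-Lipschitz homeomorphic if and only if $\ell=\ell'$ and $q=q'$.
\end{cor}

\end{document}
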